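# Collapse threshold and equation of state of the heavy-light two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy of a two-dimensional (2D) mixture of heavy and light fermions with zero-range attraction, at large mass ratio $r$ and for arbitrary numbers of both species. The largest binding energy per particle is $\varepsilon_b\exp[\sqrt{Rr}+o(\sqrt r)]$, where $\varepsilon_b$ is the dimer binding energy and $R$ is the ratio of the sharp 2D Lieb–Thirring constant to its semiclassical value. The gas has a collapse threshold at $\ln(k_Fa_{2D})\simeq\frac12\sqrt{Rr}$, which lies between $0.518\sqrt r$ and $0.538\sqrt r$. Below it, the energy is that of exponentially deep clusters, even far into the nominal BCS regime. Above it, we obtain the leading-order equation of state. All results follow from matching upper and lower bounds on the many-body energy.

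## 1. Introduction

For equal masses, the attractive 2D Fermi gas evolves from a gas of dimers to a weakly interacting Fermi liquid as $\ln(k_Fa_{2D})$ increases. Mass imbalance changes this picture, because a light atom can bind several heavy ones [2,3]. In their review, Levinsen and Parish [1] observed that trimers replace dimers in the Bose regime once $r=m_\uparrow/m_\downarrow\gtrsim25$. They left open what happens deep in the BCS regime.

The closest earlier work is that of Givois, Tononi and Petrov [4], who studied one light atom among many heavy ones using mean-field theory and its first correction. They found clusters with exponentially large binding energies, and the mean-field analysis was later extended to two light atoms [5]. On the rigorous side, the zero-range Hamiltonian exists for any particle number [6,7], but the general lower bound grows exponentially with that number. A uniform bound is known for one sufficiently heavy impurity [8], and Goto recently proved a bound linear in the particle number for equal masses [9]. These results do not determine the energy of a heavy-light gas with a finite density of both species.

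Here we solve this problem to leading order as $r\to\infty$. The main step is a lower bound that holds for all particle numbers and has the sharp constant in the exponent. It rests on writing the energy as a sum of two static problems, in each of which one species scatters off the other.

Several of our tools are borrowed. Trading a singular interaction for a soft one goes back to Dyson [10]. Local Pauli bounds in boxes are due to Dyson and Lenard [11], adaptive subdivisions appear in Refs. [12,13], and weighted local bounds were used for a different point-interaction model in Ref. [14]. Our mean-field functional is the many-orbital version of that in Refs. [4,5].

The paper is organized as follows. Section 2 defines the model and states the results. Section 3 proves the lower bound, and Sec. 4 constructs trial states. Section 5 combines them to obtain the ground-state energy, and Sec. 6 discusses what remains open.

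## 2. Basics of the heavy-light system

### 2.1. Zero-range interactions

Consider $N$ light ($\downarrow$) atoms at $X=(x_1,\dots,x_N)$ and $M$ heavy ($\uparrow$) atoms at $Y=(y_1,\dots,y_M)$. With $\hbar=2m_\downarrow=1$,

$$H_0=-\sum_i\Delta_{x_i}-\frac1r\sum_j\Delta_{y_j},\qquad \varepsilon_b=\frac{1+1/r}{a_{2D}^2}.$$

We set $a_0=2e^{-\gamma_E}a_{2D}$, with $\gamma_E$ Euler's constant.

We call $\Psi$ *admissible* if it is antisymmetric in $X$ and in $Y$, and is a polynomial in the functions $\ln(|x_i-y_j|/a_0)$, of degree at most one in each, with smooth compactly supported coefficients. For each pair we may then write $\Psi=\xi_{ij}\ln(|x_i-y_j|/a_0)+b_{ij}$. The energy is

$$\mathcal E[\Psi]=\int\bar\Psi H_0\Psi+2\pi\Big(1+\frac1r\Big)\sum_{i,j}\int_{x_i=y_j}\bar\xi_{ij}b_{ij},\tag{1}$$

where $H_0\Psi$ is evaluated pointwise away from collisions. This is the quadratic form of the usual zero-range Hamiltonian [6,7] on a form core, and we take it as the definition of the model. Its stationary states obey the Bethe–Peierls condition, $b_{ij}=0$ at $x_i=y_j$.

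Let $E(N,M)$ be the infimum of $\mathcal E$ over normalized admissible states, and $E_L(N,M)$ the infimum over those supported in a square of side $L$. The energy density $e$ denotes any limit point of $E_L/L^2$ as $L\to\infty$ with $N/L^2\to n_\downarrow$ and $M/L^2\to n_\uparrow$. We define

$$k_F=\sqrt{4\pi n_\downarrow},\qquad \varepsilon_F=k_F^2,\qquad \eta=\ln(k_Fa_{2D}).$$

### 2.2. Mean-field description

For a one-body density matrix $0\le\gamma\le1$, write $\rho_\gamma$ for its density and $T_\gamma=\mathrm{Tr}(-\Delta\gamma)$. Let $R$ be the smallest constant in the Lieb–Thirring inequality [15]

$$T_\gamma\ge\frac{2\pi}{R}\int_{\mathbb R^2}\rho_\gamma^2 .\tag{2}$$

A single orbital with the Townes profile gives $R\ge1.074$. The sharp operator-valued inequality in one dimension [16], lifted to 2D as in Ref. [17], gives $R\le2/\sqrt3$. Thus

$$0.518\le\tfrac12\sqrt R\le0.538 .$$

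For a heavy-atom density $\sqrt r\,\sigma\ge0$ and $\theta>0$, define

$$S[\gamma,\sigma]=T_\gamma+2\pi\int\sigma^2,\qquad \mathcal G_\theta[\gamma,\sigma]=S[\gamma,\sigma]-\frac{4\pi}{\theta}\int\sigma\rho_\gamma .$$

Equation (2) and the Cauchy–Schwarz inequality give

$$4\pi\int\sigma\rho_\gamma\le\sqrt R\,S,\qquad\text{and hence}\qquad \mathcal G_\theta\ge\big(1-\sqrt R/\theta\big)S.\tag{3}$$

Let $\Omega$ be the unit square. For $\theta>\sqrt R$ and $\nu\ge0$, set

$$f_\theta(\nu)=\inf\Big\{p^{-2}\,\mathcal G_\theta[\gamma,\sigma]\;:\;p\in\mathbb N,\ \mathrm{Tr}\,\gamma=p,\ \int\sigma=\nu p\Big\},\tag{4}$$

where $\sigma$ is supported in $\Omega$ and the orbitals of $\gamma$ lie in $H_0^1(\Omega)$. At fixed $\sigma$ the functional is affine in $\gamma$, so it suffices to consider projections of rank $p$.

### 2.3. Main results

The largest binding energy per particle, in units of $\varepsilon_b$, is

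$$B(r)=\sup_{N,M\ge1}\frac{-E(N,M)}{(N+M)\,\varepsilon_b}.$$

**Theorem 1.** *As $r\to\infty$,*

$$\sqrt{Rr}-o(\sqrt r)\le\ln B(r)\le\sqrt{Rr}+O(r^{9/20}).$$

**Theorem 2.** *Let $r\to\infty$, with the densities and scattering length chosen so that $2\eta/\sqrt r\to\theta\in[-\infty,\infty)$.*

*(a) If $\theta<\sqrt R$ and $\ln(n_\uparrow/n_\downarrow)=o(\sqrt r)$, then*

$$e=-n_\downarrow\varepsilon_b\exp\big[\sqrt{Rr}+o(\sqrt r)\big].$$

*(b) If $\theta>\sqrt R$ and $n_\uparrow/(\sqrt r\,n_\downarrow)\to\nu\in[0,\infty)$, then $e/n_\downarrow^2\to f_\theta(\nu)$.*

*(c) For every $\theta>\sqrt R$ we have $f_\theta(0)=2\pi$. For $\theta\ge4.72$ and every $\nu$,*

$$f_\theta(\nu)=2\pi\,(1+\nu^2-2\nu/\theta).$$

The thermodynamic limit is always taken before $r\to\infty$. The balanced gas has $\nu=0$. Its energy per light atom therefore changes from $-\varepsilon_be^{\sqrt{Rr}+o(\sqrt r)}$ to $\frac12\varepsilon_F[1+o(1)]$ at

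$$\eta_c=\tfrac12\sqrt{Rr}\,[1+o(1)].$$

## 3. Lower bound on the energy

Fix a length $s$ with $\lambda=\ln(a_0/s)\ge1$, and a normalized admissible $\Psi$. Brackets $\langle\cdot\rangle$ denote averages over $|\Psi|^2$. In this section the positive constants $c,C$ are independent of $\Psi,N,M,r,s$ and $a_0$.

### 3.1. Removing the contact singularities

For fixed $Y$, consider one particle scattering off static centers, with energy

$$\mathcal E_Y[\psi]=\int\bar\psi(-\Delta\psi)+2\pi\sum_j\bar\xi_jb_j .$$

Here $\psi$ behaves as $\xi_j\ln(|x-y_j|/a_0)+b_j$ at $y_j$. The factor $1+1/r$ in Eq. (1) splits in the same way as $H_0$. Thus $\mathcal E[\Psi]$ is exactly the sum of $\mathcal E_Y$ over the light atoms plus $1/r$ times the sum of $\mathcal E_X$ over the heavy atoms, each integrated over the remaining coordinates.

Choose once and for all a smooth radial probability density $\varphi$ supported in the unit disc, and put

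$$u=\varphi*\ln|\cdot|-\ln|\cdot|,\qquad \alpha=-\int\varphi(z)\ln|z|\,dz>0 .$$

By Newton's theorem, $u\ge0$ vanishes outside the unit disc, its radial derivative lies in $[-1/|z|,0]$, and $\int u\varphi\le\alpha$. Moreover $\Delta u=2\pi\varphi$ for $z\neq0$, and $u=-\ln|z|-\alpha+O(|z|^2)$ near the origin.

Surround $y_j$ by the open disc $D_j$ of radius $\ell_j$, and assign it a coupling $g_j$, where

$$\ell_j=\min\Big\{s,\tfrac12\min_{k\ne j}|y_j-y_k|\Big\},\qquad g_j=\frac1{\ln(a_0/\ell_j)+\alpha}\le\frac1\lambda .$$

These discs are disjoint. The weight

$$F_Y(x)=1+\sum_jg_j\,u\Big(\frac{x-y_j}{\ell_j}\Big)\ge1$$

equals $-g_j\ln(|z|/a_0)+O(|z|^2)$ near $y_j$, with $z=x-y_j$. Away from the centers, define $V_Y=F_Y\Delta F_Y=\sum_jV_j$, where $V_j\ge0$ is supported in $D_j$. Then

$$\int V_j\le2\pi g_j(1+\alpha g_j)\le\frac{2\pi}{\lambda},\qquad \|V_j\|_{4/3}\le Cg_j\ell_j^{-1/2},\qquad \|V_j\|_2\le Cg_j\ell_j^{-1}.\tag{5}$$

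Now write $\psi=F_Yv$, so that

$$-\bar\psi\Delta\psi=-\bar v\,\nabla\cdot(F_Y^2\nabla v)-V_Y|v|^2 .$$

As $z\to0$ we have $v\to-\xi_j/g_j$ and $F_Y^2\,\partial_{|z|}v=g_jb_j/|z|+O(\ln^2|z|)$. Integration by parts outside small circles therefore produces the boundary term $-2\pi\bar\xi_jb_j$ at each center. This cancels the contact term and leaves

$$\mathcal E_Y[\psi]=\int F_Y^2|\nabla v|^2-\int V_Y|v|^2 .\tag{6}$$

Let $\hat\gamma_Y$ be the one-body density matrix of the normalized conditional state $\Psi(\cdot,Y)$. Set $\gamma_Y=F_Y^{-1}\hat\gamma_YF_Y^{-1}$, with density $\rho_Y$. Since $F_Y\ge1$, we have $0\le\gamma_Y\le1$ and

$$A_\downarrow:=\sum_i\int F_Y(x_i)^2\Big|\nabla_{x_i}\frac{\Psi}{F_Y(x_i)}\Big|^2\ge\langle T_{\gamma_Y}\rangle .$$

Exchanging the species defines $F_X,V_X,\gamma_X,\rho_X$ and $A_\uparrow\ge\langle T_{\gamma_X}\rangle$. Equation (6) gives the exact identity

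$$\mathcal E[\Psi]=A_\downarrow-\Big\langle\int V_Y\rho_Y\Big\rangle+\frac1r\Big[A_\uparrow-\Big\langle\int V_X\rho_X\Big\rangle\Big].\tag{7}$$

The potential terms are finite because $\Psi$ has compact support and only logarithmic singularities. Hence $A_\downarrow$ and $A_\uparrow$ are finite too.

### 3.2. Pauli pressure

We first show that the weights barely change the energy levels in a box, whatever its size.

**Lemma 1.** *Let $F$ be the weight of any configuration and $Q$ any square. Let $W_Q(k)$ be the sum of the $k$ lowest Neumann eigenvalues of $\int_QF^2|\nabla v|^2$ in $L^2(Q,F^2dx)$. Then*

$$|Q|\,W_Q(k)\ge c\,(k-1),\qquad |Q|\,W_Q(k)\ge2\pi k^2-Ck^{3/2}-Ck^3/\lambda .$$

*Proof.* Let $t$ be the side of $Q$, and $F_0=\inf_QF\ge1$. For $x\in Q\cap D_j$ and $z=x-y_j$,

$$0\le F(x)-F_0\le\frac1\lambda\ln\frac{\min\{\ell_j,\,|z|+\sqrt2\,t\}}{|z|}.$$

If $Q\subset D_j$, this follows by comparing $x$ with the point of $Q$ farthest from $y_j$. Otherwise $Q$ meets $\partial D_j$, so that $F_0=1$ and $\ell_j\le|z|+\sqrt2\,t$. At points of $Q$ outside all the discs, $F=F_0=1$.

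A disc with $\ell_j\le t$ contributes at most $C\ell_j^2/\lambda^4$ to $\int_Q(F-F_0)^4$, and disjointness bounds the total by $Ct^2/\lambda^4$. At most $C$ larger discs meet $Q$, and each contributes at most $Ct^2/\lambda^4$. Therefore

$$\|F^2/F_0^2-1\|_{L^2(Q)}\le Ct/\lambda .\tag{8}$$

Rescale $Q$ to unit size and let $\tau=\int|\nabla v|^2/\int|v|^2$. By Eq. (8) and the Sobolev inequality $\|v\|_4^2\le C\int(|\nabla v|^2+|v|^2)$,

$$\frac{\int F^2|\nabla v|^2}{\int F^2|v|^2}\ge\frac{\tau}{1+C(1+\tau)/\lambda}.$$

The right side increases with $\tau$. By the min-max principle, the $k$th weighted eigenvalue obeys the same bound with $\tau$ replaced by the $k$th ordinary Neumann eigenvalue $\mu_k$. These eigenvalues are $\pi^2(i^2+j^2)$ with integers $i,j\ge0$. Thus $\mu_2=\pi^2$ and $4\pi k-C\sqrt k\le\mu_k\le Ck$, and summation gives both claims. ∎

Suppose the space of heavy configurations is partitioned, up to null sets, into products of squares, with any two factors of a product either equal or disjoint. Let $M_Q$ count the heavy atoms in $Q$. At fixed $X$, the function $\Psi/\prod_jF_X(y_j)$ is antisymmetric in the atoms that share a square. Applying the Pauli principle on each product gives

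$$A_\uparrow\ge\Big\langle\sum_QW_Q(M_Q)\Big\rangle .\tag{9}$$

We use this twice. The first application controls close pairs.

**Lemma 2.** *For $m=2,4$,*

$$\Big\langle\sum_jg_j^m\ell_j^{-2}\Big\rangle\le C\lambda^{1-m}\big(A_\uparrow+M/s^2\big).$$

*The same bound holds for the light atoms, with $A_\downarrow$ and $N$.*

*Proof.* Take four grids of side $t$, shifted from one another by $t/2$ along the axes. Two points closer than $t/2$ share a square in at least one of them. By Eq. (9) and the first bound of Lemma 1, the mean number of heavy atoms with a heavy neighbor closer than $t/2$ is therefore at most $Ct^2A_\uparrow$.

Apply this with $t=2^{2-k}s$, for $k\ge0$. The atoms with $2^{-k-1}s\le\ell_j<2^{-k}s$ contribute at most $C(\lambda+k\ln2)^{-m}A_\uparrow$, and the sum over $k$ is at most $C\lambda^{1-m}A_\uparrow$. The atoms with $\ell_j=s$ contribute at most $\lambda^{-m}M/s^2$. ∎

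The second application recovers the Thomas–Fermi energy with its exact coefficient. Fix an integer $K\ge4$ and start from a grid of side $s$. Divide a square into four whenever it contains more than $K$ heavy atoms, and repeat until this no longer occurs. On the final squares, define the coarse density

$$h_Y=\sum_Q\frac{M_Q}{|Q|}\,1_Q .$$

**Lemma 3.** *We have*

$$A_\uparrow\ge2\pi\big(1-CK^{-1/2}-CK/\lambda\big)\Big\langle\int h_Y^2\Big\rangle-C\sqrt K\,M/s^2 .$$

*Proof.* The stopping rule depends only on the occupations of the final squares. The configurations with given final squares and a given assignment of atoms thus form a product set, and Eq. (9) applies.

Use the second bound of Lemma 1 and $M_Q\le K$. The cubic terms total at most $(CK/\lambda)\int h_Y^2$. The undivided squares of the initial grid contribute at most $\sqrt K\,M/s^2$ to $\sum_QM_Q^{3/2}/|Q|$.

To treat the other final squares, call a divided square *terminal* if its four children are final. Every divided square is a terminal square or an ancestor of one, and inverse areas decrease geometrically along ancestors. Also, every terminal square has a child containing more than $K/4$ atoms. Hence the other final squares satisfy

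$$\sum_Q\frac1{|Q|}\le C\sum_{P\ \mathrm{terminal}}\frac1{|P|}\le\frac C{K^2}\int h_Y^2 .$$

Their contribution to $\sum_QM_Q^{3/2}/|Q|$ is therefore at most $CK^{-1/2}\int h_Y^2$. ∎

### 3.3. Coarse graining the attraction

The light atoms effectively see $h_Y$ rather than the individual discs.

**Lemma 4.** *For every $0\le\gamma\le1$ with finite trace and kinetic energy,*

$$\int V_Y\rho_\gamma\le\frac{2\pi}\lambda\int h_Y\rho_\gamma+CK^{3/4}\Big(\sum_jg_j^4\ell_j^{-2}\Big)^{1/4}T_\gamma^{3/4}.$$

*Proof.* Write $\rho=\rho_\gamma$. Let $Q_j$ be the final square containing $y_j$, and $t_j$ its side. Either $t_j=s$, or the parent of $Q_j$ contains another heavy atom. In both cases $\ell_j\le\sqrt2\,t_j$, so $|D_j\cap Q_j|\ge c\ell_j^2$.

On any disc or square $U$, the mean $\rho_U$ satisfies the scale-invariant Sobolev–Poincaré inequality

$$\|\rho-\rho_U\|_{L^4(U)}\le C\|\nabla\rho\|_{L^{4/3}(U)} .$$

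Set $d_j=\|\nabla\rho\|_{L^{4/3}(D_j)}+\|\nabla\rho\|_{L^{4/3}(Q_j)}$. Comparing the two means on $D_j\cap Q_j$ gives $|\rho_{D_j}-\rho_{Q_j}|\le C\ell_j^{-1/2}d_j$. With Eq. (5), it follows that

$$\int V_j\rho\le\rho_{D_j}\int V_j+\|V_j\|_{4/3}\,\|\rho-\rho_{D_j}\|_{L^4(D_j)}\le\frac{2\pi}\lambda\rho_{Q_j}+Cg_j\ell_j^{-1/2}d_j .$$

Now $\sum_j\rho_{Q_j}=\int h_Y\rho$. The discs are disjoint and each square occurs at most $K$ times, so $\sum_jd_j^{4/3}\le CK\|\nabla\rho\|_{4/3}^{4/3}$. Finally, Eq. (2) and the Hoffmann-Ostenhof inequality $\|\nabla\sqrt\rho\|_2^2\le T_\gamma$ [18] give

$$\|\nabla\rho\|_{4/3}\le2\|\sqrt\rho\|_4\|\nabla\sqrt\rho\|_2\le CT_\gamma^{3/4}.$$

Hölder's inequality in $j$ completes the proof. ∎

### 3.4. Reduction to the mean-field functional

**Proposition.** *Let $r$ be large and $\vartheta=2\lambda/\sqrt r\ge1$. Take $K=\lceil r^{1/10}\rceil$, $\delta=r^{-1/20}$ and $\sigma_Y=h_Y/\sqrt r$. Then*

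$$\mathcal E[\Psi]\ge\Big\langle\mathcal G_\vartheta[\gamma_Y,\sigma_Y]-C\delta\,S[\gamma_Y,\sigma_Y]\Big\rangle-\frac{C\delta}{s^2}\Big(N+\frac M{\sqrt r}\Big).\tag{10}$$

*Proof.* Let $Z=A_\downarrow+A_\uparrow/r+(N+M/r)/s^2$. Lemmas 2 and 4, together with Hölder's inequality for the average, give

$$\Big\langle\int V_Y\rho_Y\Big\rangle-\frac{4\pi}\vartheta\Big\langle\int\sigma_Y\rho_Y\Big\rangle\le C\Big(\frac{K^3r}{\lambda^3}\Big)^{1/4}Z\le C\delta Z .$$

For the other potential term, Eqs. (2) and (5) and Lemma 2 give

$$\frac1r\Big\langle\int V_X\rho_X\Big\rangle\le\frac Cr\Big(\frac{A_\downarrow+N/s^2}{\lambda}\Big)^{1/2}A_\uparrow^{1/2}\le\frac{CZ}{\sqrt{\lambda r}}\le C\delta Z .$$

Insert both estimates into Eq. (7). The remaining kinetic term is $(1-C\delta)(A_\downarrow+A_\uparrow/r)$, with a positive coefficient for large $r$. We bound it using $A_\downarrow\ge\langle T_{\gamma_Y}\rangle$ and Lemma 3. Since $K^{-1/2}+K/\lambda\le C\delta$ and $\sqrt K/r\le C\delta/\sqrt r$, Eq. (10) follows. ∎

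## 4. Trial states

We next show that the mean-field energy is attained by a cell containing a fixed number of light atoms.

**Lemma 5.** *Fix $\theta>0$, a rank-$p$ projection $\gamma$ with orbitals in $H_0^1(\Omega)$, and $0\le\sigma\in L^2(\Omega)$ with $\int\sigma>0$. Suppose that $r\to\infty$ with*

$$M/\sqrt r\to\int\sigma,\qquad 2\ln(a_{2D}/L)/\sqrt r\to\theta .$$

*Then $\limsup L^2E_L(p,M)\le\mathcal G_\theta[\gamma,\sigma]$.*

*Proof.* Rescale to $L=1$. By approximation, we may assume that the orbitals are smooth and compactly supported, and that $\sigma$ takes a constant value $\sigma_\omega$ on each square $\omega$ of a fine grid.

Let $\Phi_\downarrow$ be the Slater determinant of $\gamma$. Form $\Phi_\uparrow$ by placing $[\sigma_\omega|\omega|+o(1)]\sqrt r$ heavy atoms in smooth, compactly supported approximations to the lowest Dirichlet modes of each $\omega$. By Weyl's law, the free energy $\int\bar\Phi H_0\Phi$ of $\Phi=\Phi_\downarrow\Phi_\uparrow$ tends to $S[\gamma,\sigma]$.

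Put $\ell=1/r$ and $g=[\ln(a_0/\ell)+\alpha]^{-1}$, so that $g\sqrt r\to2/\theta$. We use the admissible state $J\Phi$, where

$$J=1+g\sum_{i,j}u\Big(\frac{x_i-y_j}{\ell}\Big).$$

At $x_i=y_j$, the logarithmic coefficient of $J$ is $-g$. Its regular part is $g$ times the sum of $u$ over the other pairs, which is nonnegative. The contact term in Eq. (1) is therefore nonpositive.

With $\varphi_\ell=\ell^{-2}\varphi(\cdot/\ell)$, we also have $JH_0J\le-2\pi g\sum_{i,j}\varphi_\ell(x_i-y_j)$ away from collisions. Integration by parts then gives

$$\mathcal E[J\Phi]\le\int J^2\Big(|\nabla_X\Phi|^2+\frac1r|\nabla_Y\Phi|^2\Big)-2\pi g\int\rho_\uparrow\,(\varphi_\ell*\rho_\gamma),\tag{11}$$

where $\rho_\uparrow$ is the density of $\Phi_\uparrow$.

Since $p$ is fixed,

$$0\le J^2-1\le CM\sum_{i,j}(u+u^2)\Big(\frac{x_i-y_j}\ell\Big).$$

Hence $\int_{\Omega^p}(J^2-1)\,dX\le CM^2\ell^2=O(1/r)$, uniformly in $Y$. The function $\Phi_\downarrow$ and its gradient are bounded independently of $r$. Thus $\|J\Phi\|\to1$, and the first term of Eq. (11) tends to $S[\gamma,\sigma]$.

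In the limit, the second term is at most $-(4\pi/\theta)\sum_\omega\sigma_\omega|\omega|\min_\omega\rho_\gamma$. Refining the grid proves the claim. ∎

States in disjoint cells can be multiplied and antisymmetrized. The result is admissible, and its energy is the sum of the cell energies.

## 5. Ground state of the many-body system

### 5.1. Maximal binding energy

*Proof of Theorem 1.* Choose $s$ so that $\vartheta=\sqrt R\,(1+C'\delta)$, with $C'$ a large constant. By Eq. (3), the average in Eq. (10) is then nonnegative for large $r$. Since $s^{-2}=a_0^{-2}e^{\vartheta\sqrt r}$, we obtain

$$\ln B(r)\le\vartheta\sqrt r+C=\sqrt{Rr}+O(r^{9/20}).$$

Conversely, fix $0<\theta'<\sqrt R$. The sharpness of Eq. (2) provides a finite-rank $\gamma$ with smooth, compactly supported orbitals and

$$T_\gamma<\frac{2\pi}{\theta'^2}\int\rho_\gamma^2 .$$

By scaling, we may place it in $\Omega$. The choice $\sigma=\rho_\gamma/\theta'$ gives $\mathcal G_{\theta'}<0$. Since the functional is affine in $\gamma$, we may replace $\gamma$ by a projection of some rank $p\ge1$ and keep this sign.

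Take $L_0=a_{2D}e^{-\theta'\sqrt r/2}$ and $M_0=\lfloor\sqrt r\int\sigma\rfloor$. For large $r$, Lemma 5 gives

$$E_{L_0}(p,M_0)\le-c\,L_0^{-2}=-c\,a_{2D}^{-2}\,e^{\theta'\sqrt r},\tag{12}$$

with $c>0$ depending only on $\theta'$. Thus $\ln B(r)\ge\theta'\sqrt r-O(\ln r)$, and we let $\theta'\to\sqrt R$. ∎

### 5.2. The collapsed regime

*Proof of Theorem 2(a).* The lower bound is $e\ge-(n_\uparrow+n_\downarrow)\varepsilon_bB(r)$, combined with Theorem 1.

For the upper bound, take $\max(\theta,0)<\theta'<\sqrt R$. Use copies of the cluster in Eq. (12), with number per unit area

$$n_c=\tfrac12\min\{n_\downarrow/p,\ n_\uparrow/M_0\}=n_\downarrow e^{o(\sqrt r)} .$$

Because $\theta'>\theta$, the quantity $n_\downarrow L_0^2$ is exponentially small in $\sqrt r$. The clusters therefore fit into one quarter of the box.

Place the remaining light and heavy atoms in two other quarters, as ideal Fermi seas. Their energy per unit area is at most $n_\downarrow^2e^{o(\sqrt r)}$, which is exponentially smaller than the gain $cn_c/L_0^2$. Hence $e\le-n_\downarrow\varepsilon_be^{[\theta'+o(1)]\sqrt r}$, and we let $\theta'\to\sqrt R$. ∎

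### 5.3. Equation of state

When the heavy atoms are few, they could still gather in a small region. The following estimate shows that this does not affect the leading energy above threshold.

**Lemma 6.** *Let $\theta>\sqrt R$, let $\gamma$ and $\sigma$ be supported in $\Omega$, and put $p=\mathrm{Tr}\,\gamma$. Then*

$$\mathcal G_\theta[\gamma,\sigma]\ge2\pi p^2-C_\theta\,p\int\sigma .$$

*Proof.* Choose $\epsilon>0$ with $\tau=1-(1+\epsilon)^2R/\theta^2>0$. Project $\gamma$ onto momenta below and above $k_0=\sqrt{4\pi p/\tau}$, and denote the two parts by $<$ and $>$. Then $T_\gamma=T_<+T_>$, and

$$\rho_\gamma\le(1+1/\epsilon)\rho_<+(1+\epsilon)\rho_>,\qquad \rho_<\le k_0^2/4\pi .$$

By Eq. (2),

$$\frac{4\pi(1+\epsilon)}\theta\int\sigma\rho_>\le2\pi\int\sigma^2+(1-\tau)T_> .$$

Thus $\mathcal G_\theta\ge T_<+\tau T_>-C_\theta\,p\int\sigma$.

As in Ref. [19], the momentum distribution of $\gamma$ is at most $(2\pi)^{-2}$, because its orbitals are supported in $\Omega$. Consequently,

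$$T_<+\tau T_>\ge\mathrm{Tr}\big[\min(-\Delta,4\pi p)\,\gamma\big]\ge4\pi p^2-\int\frac{d^2k}{(2\pi)^2}(4\pi p-k^2)_+=2\pi p^2 .\qquad∎$$

Lemma 6 and Weyl's law give $f_\theta(0)=2\pi$.

*Proof of Theorem 2(b).* We begin with the lower bound. Rescale the box to $\Omega$, so that $e/n_\downarrow^2$ is a limit point of $E_1/N^2$. Take $s=1/\lceil\sqrt N\rceil$, with the initial grid tiling $\Omega$. Then $\lambda=\eta+O(1)$, $\vartheta\to\theta$ and $\int\sigma_Y=[\nu+o(1)]N$. Equations (3) and (10) give

$$\mathcal E[\Psi]\ge\big\langle\mathcal G_\theta[\gamma_Y,\sigma_Y]-o(1)\,S[\gamma_Y,\sigma_Y]\big\rangle-o(N^2).$$

We bound the expression in brackets for each $Y$. If $S>C_0N^2$, where $C_0$ is large and depends only on $\theta$ and $\nu$, Eq. (3) shows that it exceeds $f_\theta(\nu)N^2$.

Otherwise $o(1)S=o(N^2)$. Let $p=\mathrm{Tr}\,\gamma_Y$. No disc contains $\Omega$, so Eq. (8) applies with $F_0=1$. Together with Eq. (2), it gives

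$$0\le N-p=\int(F_Y^2-1)\rho_Y\le C\lambda^{-1}T_{\gamma_Y}^{1/2}=o(N).$$

For $\nu=0$, Lemma 6 now yields $\mathcal G_\theta\ge[2\pi-o(1)]N^2$.

For $\nu>0$, let $P$ project onto the lowest $2N$ Dirichlet modes of $\Omega$. Replace $\gamma_Y$ by $(1-t)\gamma_Y+tP$, with $t=(N-p)/(2N-p)=o(1)$. Also multiply $\sigma_Y$ by a factor $1+o(1)$ so that its integral is $\nu N$. The new pair satisfies the constraints of Eq. (4), with trace $N$. Since $T_P\le CN^2$, Eq. (3) shows that $\mathcal G_\theta$ has changed by $o(N^2)$. This proves $\liminf e/n_\downarrow^2\ge f_\theta(\nu)$.

We turn to the upper bound. For $\nu=0$, the ideal gas gives $e\le2\pi(n_\downarrow^2+n_\uparrow^2/r)$, which suffices.

For $\nu>0$, fix a nearly optimal $(p,\gamma,\sigma)$ in Eq. (4). Divide the box into $\lceil\sqrt{N/p+1}\rceil^2$ equal square cells, whose side tends to $\sqrt{p/n_\downarrow}$. Put $p$ light atoms in each of $\lfloor N/p\rfloor$ cells, and share the heavy atoms as evenly as possible among these cells. The fewer than $p$ remaining light atoms occupy one further cell, at a cost that does not grow with the box.

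Each filled cell contains $[\nu p+o(1)]\sqrt r$ heavy atoms. Lemma 5 holds along every sequence, and hence uniformly over these cells. It gives $\limsup e/n_\downarrow^2\le\mathcal G_\theta[\gamma,\sigma]/p^2$, as required. ∎

### 5.4. The Hartree regime

*Proof of Theorem 2(c).* It remains to evaluate $f_\theta$ for $\theta\ge4.72$. We use the positive-density inequality of Frank, Lewin, Lieb and Seiringer [20, Theorem 2.1]. Let $\Pi=1(-\Delta\le\mu)$ in 2D and $0\le\Gamma\le1$, with $(1-\Delta)(\Gamma-\Pi)$ trace class. Then

$$\mathrm{Tr}(-\Delta-\mu)(\Gamma-\Pi)\ge\kappa\int\Big(\rho_\Gamma-\frac\mu{4\pi}\Big)^2,\qquad \frac\kappa{2\pi}\ge0.0449,\tag{13}$$

where the numerical value is the one quoted in Sec. 1 of that paper.

Take a rank-$p$ projection $\gamma$ with smooth, compactly supported orbitals in $\Omega$. Tile a square of side $k$ with $k^2$ copies, and call their sum $\gamma_k$. Let $0\le\chi\le1$ be smooth with bounded gradient, vanishing on this square and equal to one outside its unit neighborhood.

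Apply Eq. (13) with $\mu=4\pi p$ and $\Gamma=\gamma_k+\chi\Pi\chi$. The trace-class condition holds because $1-\chi$ is smooth with compact support. The Fermi sea has density $p$ and grand potential $-2\pi p^2$ per unit area. The left side is therefore

$$k^2(T_\gamma-4\pi p^2)+2\pi p^2\int(1-\chi^2)+p\int|\nabla\chi|^2=k^2(T_\gamma-2\pi p^2)+O(k).$$

Dividing by $k^2$ and letting $k\to\infty$ gives

$$T_\gamma\ge2\pi p^2+\kappa\int_\Omega(\rho_\gamma-p)^2 .$$

By approximation, this holds for all projections in Eq. (4). Writing $\tilde\rho=\rho_\gamma-p$ and $\tilde\sigma=\sigma-\nu p$, we find

$$\mathcal G_\theta-2\pi p^2\Big(1+\nu^2-\frac{2\nu}\theta\Big)\ge\int_\Omega\Big(\kappa\tilde\rho^2+2\pi\tilde\sigma^2-\frac{4\pi}\theta\tilde\rho\,\tilde\sigma\Big).$$

The integrand is nonnegative when $\theta^2\ge2\pi/\kappa$, and in particular for $\theta\ge4.72$. The bound is attained as $p\to\infty$ by a constant $\sigma$ and the lowest $p$ Dirichlet modes. ∎

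In the original variables, this regime has the equation of state

$$e=2\pi n_\downarrow^2+\frac{2\pi}r\,n_\uparrow^2-\frac{2\pi}{\eta}\,n_\uparrow n_\downarrow+o(n_\downarrow^2).\tag{14}$$

## 6. Discussion and outlook

For large mass ratio, these results answer the question of Ref. [1] at the level of the ground-state energy. Weak two-body coupling, $\ln(k_Fa_{2D})\gg1$, does not restore the Fermi sea. The energy remains that of compact clusters until $\varepsilon_F$ reaches their binding energy on a logarithmic scale.

The threshold differs from the one obtained by examining uniform states alone. At fixed coupling, Eq. (14) is convex in the densities for $\eta>\frac12\sqrt r$, whereas collapse persists up to at least $0.518\sqrt r$. Between these values the Hartree gas is stable against phase separation into uniform phases, yet its energy lies far above the ground state.

With one light orbital, our trial state gives the exponent $\sqrt{1.074\,r}$. This agrees with the mean-field cluster energy of Ref. [4] at its binding threshold. Theorem 1 shows that no state, with any number of light atoms, can raise the leading exponent by as much as 4%. The one-orbital value is exact if and only if the Lieb–Thirring conjecture for eigenvalue sums holds in 2D.

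Our statements are asymptotic, and the error terms are too large to locate the threshold for a particular atomic mixture. We have not resolved the region $\eta-\frac12\sqrt{Rr}=o(\sqrt r)$, nor decided whether the minimizers of Eq. (4) are spatially modulated for $\sqrt R<\theta<4.72$. Pairing energies lie below the accuracy reached here, so superfluidity on either side of the threshold also remains open.
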